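\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

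\title[A short construction of vortex patches with many holes]
{A Short Construction of Uniformly Rotating Vortex Patches with Many Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xue and Zhan proved that, for each $N\ge2$, the planar Euler equation has
connected, uniformly rotating vortex patches with exactly $N$ holes. We give a
short, self-contained proof of their theorem. In exterior conformal
coordinates, the self-induced velocity of a nearly circular patch equals that
of the disk plus an explicit term of quadratic order. As a result, the boundary
equations are analytic in a Wiener algebra, also when the holes have size zero,
and two applications of the standard implicit function theorem solve them. No
desingularization theorem, singular-integral estimate or two-scale
renormalization is needed. The solutions have real-analytic boundaries and
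depend analytically on the size of the holes.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Vortex patches and \texorpdfstring{$V$}{V}-states}

The vorticity $\omega$ of an ideal incompressible fluid in $\R^2=\C$ obeys
\begin{equation}\label{eq:euler}
 \pa_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\psi,\qquad
 \psi=\frac1{2\pi}\log|\cdot|*\omega .
\end{equation}
Every datum in $L^1\cap L^\infty$ generates a unique global weak solution in
that class, the Yudovich solution \cite{Yud63}. A bounded open set $D$ is a
\emph{$V$-state} with angular velocity $\Om$ if the Yudovich solution with
datum $\one_D$ is $\omega(t,z)=\one_D(e^{-\ii\Om t}z)$.

Simply connected $V$-states bifurcate from the unit disk $\D$
\cite{Bur82,HMV13}, and their boundaries are analytic \cite{CCG16,HMW20}.
$V$-states with one hole bifurcate from annuli \cite{dHMV16}. Disconnected ones
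arise from rotating systems of point vortices \cite{Tur85,HM17,Gar21,HW22}. In
all nonradial cases $\Om$ lies in $(0,1/2)$ \cite{GPSY21}. The monograph
\cite{Hmi26} gives a recent account of the subject.

\subsection{Several holes and the relation to earlier work}

A connected set with two or more holes is never radial, so this topology
requires a different starting point. Baroncini, Cantero, Garc\'ia, Hassainia
and Mateu \cite{BCGHM26} placed a polygon of small components inside a rotating
patch, with large negative vorticity in those components. The case of genuine
holes, in which the vorticity is zero, was settled by Xue and Zhan \cite{XZ26}.
Theirs is the only earlier proof known to us.

Their idea is to take a polygon $P$ of small patches rotating with angular
velocity $\delta$, and to remove $\eps P$ from $\D$. With $\Om=\frac12-\delta$
the equations on the holes are then satisfied exactly. If $\delta$ is
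nonresonant, the error on the unit circle can be corrected, because the
linearized system is triangular. We keep this geometric scheme and replace the
analysis that carries it out.

In \cite{XZ26} the polygon is imported from Garc\'ia's theorem \cite{Gar21},
and its nondegeneracy is extracted from the proof of that theorem. The outer
and inner equations are then renormalized by $\eps^{N+2}$ and $\eps^{2N}$.
Passing to the limit requires moment bounds, a multipole expansion and an
interior harmonic expansion, with remainders controlled in $C^1$ between
H\"older spaces. Our existence proof uses none of these steps, and it
constructs the polygon directly.

\subsection{Main results}

Let $\T$ be the unit circle and $\zeta=e^{2\pi\ii/N}$. A set is
\emph{$D_N$-invariant} if it is preserved by $z\mapsto\zeta z$ and by
$z\mapsto\bar z$. A bar over a set denotes its closure. Boundary perturbations
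are taken in the real Banach space
\[
 X=\Bigl\{f(w)=\sum_{n\ge1}f_nw^{-n}:\ f_n\in\R,\quad
 \|f\|_X:=\sum_{n\ge1}n2^n|f_n|<\infty\Bigr\}.
\]
Throughout, ``analytic'' means real-analytic.

\begin{theorem}\label{thm:main}
Fix $N\ge2$ and $\ell>0$. There are arbitrarily small $\rho_*>0$ for which the
following holds. For some $h_{\rho_*}\in X$, the chart
\[
 p_0(w)=\ell+\rho_*\bigl(w+\rho_*h_{\rho_*}(w)\bigr)
\]
and its rotations $\zeta^{j-1}p_0$ parametrize the boundaries of analytic
Jordan domains $P_1,\dots,P_N$ with disjoint closures. Their union $P$ is a
$D_N$-invariant $V$-state with angular velocity $\delta\in(0,1/(2N))$.
Moreover, there is $\eps_0>0$ such that for $0<\eps<\eps_0$ there are sets
$G_\eps,H_{1,\eps},\dots,H_{N,\eps}$ and a number $\Om_\eps$ satisfying
\textup{(i)--(v)}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G_\eps$ and the $H_{j,\eps}$ are analytic Jordan domains, and the
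$\overline{H_{j,\eps}}$ are disjoint compact subsets of $G_\eps$.
\item $D_\eps=G_\eps\setminus\bigcup_j\overline{H_{j,\eps}}$ is connected. Its
complement has exactly $N$ bounded components in the plane, and exactly $N+1$
components in the Riemann sphere.
\item $D_\eps$ is $D_N$-invariant.
\item $D_\eps$ is a $V$-state with angular velocity $\Om_\eps\in(0,\frac12)$.
\item $|G_\eps|=\pi$, and
\[
 \pa G_\eps=\{R_\eps(\theta)e^{\ii\theta}:\theta\in\R\},\qquad
 \pa H_{j,\eps}=\eps\zeta^{j-1}p_\eps(\T),
\]
where $p_\eps=p_0+\rho_*^2q_\eps$ with $q_\eps\in X$. The maps
$(\eps,\theta)\mapsto R_\eps(\theta)$, $\eps\mapsto q_\eps$ and
$\eps\mapsto\Om_\eps$ extend analytically to $|\eps|<\eps_0$. At $\eps=0$ they
equal $1$, $0$ and $\Om_*:=\frac12-\delta$.
\end{enumerate}
\end{theorem}

\begin{remark}
By (v), $R_\eps$ and $p_\eps$ depend continuously on $\eps\in[0,\eps_0)$ in
every $C^k$ norm. By (iii) and $|G_\eps|=\pi$, the function $(R_\eps^2-1)/2$ is
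a series in $\cos(kN\theta)$, $k\ge1$. Thus Theorem~\ref{thm:main} contains
\cite[Theorem~1.1]{XZ26}, which is stated in $C^{2-\alpha}$, for all
$\alpha\in(0,1)$ and with the same normalization of the charts.
\end{remark}

The asymptotics of \cite[Proposition~1.2]{XZ26} play no part in our existence
proof. They follow from it afterwards.

\begin{proposition}\label{prop:asym}
Put $M_n=\int_Pz^n\dd A$. The number $a_N=M_N/(\pi(1-2N\delta))$ is positive,
and there are $h_*\in X$ and $\lambda_*\in\R$ such that, as $\eps\downarrow0$,
\begin{gather*}
 R_\eps(\theta)=1+a_N\eps^{N+2}\cos(N\theta)+O(\eps^{N+4})
 \quad\text{in every }C^k,\\
 q_\eps=\eps^{2N}h_*+O(\eps^{2N+1})\quad\text{in }X,\qquad
 \Om_\eps=\Om_*+\lambda_*\eps^{2N}+O(\eps^{2N+1}),\\
 |D_\eps\mathbin\triangle\D|=\eps^2|P|+4a_N\eps^{N+2}+O(\eps^{N+4}).
\end{gather*}
\end{proposition}

\subsection{Proof strategy}

The proof rests on two observations. The first concerns the velocity that a
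domain induces on its own boundary. If the boundary is parametrized by $w+f(w)$
with $f\in X$, then the Cauchy transform of the domain along it is
\[
 \bar w+\frac1{2\pi\ii}\int_\T
 \log\Bigl(1+\frac{f(w)-f(\tau)}{w-\tau}\Bigr)\dd\overline{f(\tau)} .
\]
The integral is a power series in $f$ that starts at degree two, so it drops
out of both linearizations that we have to compute. We use this one formula for
the polygon, the holes and the outer boundary.

The second observation is that the collapse of the holes is a regular
perturbation. By symmetry, the outer domain induces no velocity at the origin.
The equation on a hole is therefore divisible by the square of the scale
parameter, and the quotient is analytic. The unknowns need not be rescaled with
that parameter.

Besides the scheme of \cite{XZ26}, we borrow the following ideas. Exterior
conformal charts and the spectrum at the disk go back to Burbea \cite{Bur82},
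and spaces of analytic boundaries were used in \cite{CCG16}. The chart
$\ell+\rho(w+\rho h)$ is that of Hmidi and Mateu \cite{HM17}, applied to
polygons in \cite{Gar21}. As in \cite{HW22,BCGHM26}, the angular velocity is
one of the unknowns. The logarithm above generates the classical Grunsky
coefficients \cite[Chapter~3]{Pom75}. The formula is closely related to the
expression of the Cauchy transform by Faber polynomials in
\cite[Chapter~4]{Hmi26}, and we claim no novelty for it. Divided differences in
a Banach algebra also appear in the treatment of the outer boundary in
\cite{XZ26}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:setting} sets up the spaces and proves the formula.
Section~\ref{sec:template} builds the polygon, and Section~\ref{sec:coupled}
couples it to the outer boundary. Theorem~\ref{thm:main} and
Proposition~\ref{prop:asym} are deduced in Section~\ref{sec:geometry}.

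\section{Boundary equations and function spaces}\label{sec:setting}

\subsection{The boundary criterion and scaling}

The Cauchy transform of a bounded measurable set $E$ is the continuous function
\[
 \cC_E(z)=\frac1\pi\int_E\frac{\dd A(y)}{z-y}=4\pa_z\psi_E(z),
 \qquad \psi_E=\frac1{2\pi}\log|\cdot|*\one_E .
\]
A change of variables gives
\begin{equation}\label{eq:scaling}
 \cC_{b+aE}(b+az)=\bar a\,\cC_E(z),\qquad a,b\in\C,\quad a\ne0 .
\end{equation}
Let $D$ be bounded by finitely many disjoint analytic Jordan curves. Then $D$
is a $V$-state with angular velocity $\Om$ provided that each of these curves
has a regular parametrization $\gamma(w)$, $w=e^{\ii\theta}\in\T$, with
\begin{equation}\label{eq:criterion}
 \Ima\bigl[\bigl(\cC_D(\gamma)-2\Om\bar\gamma\bigr)\,w\gamma'\bigr]=0 .
\end{equation}
Indeed, the left side is $-2\pa_\theta\Psi(\gamma)$, where
$\Psi=\psi_D-\Om|z|^2/2$. So \eqref{eq:criterion} makes the continuous
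divergence-free field $\nabla^\perp\Psi$ tangent to $\pa D$. Hence
$\operatorname{div}(\one_D\nabla^\perp\Psi)=0$ in distributions, which is
\eqref{eq:euler} in the rotating frame. By \eqref{eq:scaling}, condition
\eqref{eq:criterion} is preserved, with the same $\Om$, by rotations and
dilations about the origin.

\subsection{A Wiener algebra}

Let $\cA$ be the Banach algebra of complex functions on $\T^2$ of the form
\[
 U(w,\tau)=\sum_{m,n\in\Z}U_{m,n}w^m\tau^n,\qquad
 \|U\|:=\sum_{m,n}2^{|m|}|U_{m,n}|<\infty .
\]
Nonzero multiples of monomials are invertible in $\cA$. Pointwise conjugation
and the operation
\[
 \av{U}(w):=\frac1{2\pi\ii}\int_\T U(w,\tau)\dd\tau=\sum_mU_{m,-1}w^m
\]
are bounded and real-linear on $\cA$. Consequently, analyticity of $\cA$-valued
maps is preserved by sums, products, conjugation and $\av{\,\cdot\,}$. By the
Neumann and logarithmic series, it is also preserved by inversion near an
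invertible element, and by $U\mapsto\log(1+U)$ for $\|U\|<1$.

We use the closed real subspaces
\begin{align*}
 Y&=\Bigl\{\sum_{n\ge1}b_n\sin(n\theta):\ b_n\in\R,\quad
      \sum_{n\ge1}2^n|b_n|<\infty\Bigr\}\subset\cA,\\
 Y_N&=\{y\in Y:\ y(\zeta w)=y(w)\},\qquad
 X_N=\{f\in X:\ f(\zeta w)=\zeta f(w)\}.
\end{align*}
The last two are spanned by $\sin(m\theta)$ and by $w^{1-m}$ respectively,
where $m=N,2N,\dots$. If $U\in\cA$ depends only on $w$ and has real
coefficients, then $\Ima U\in Y$.

For $f\in X$ put $f^*(\tau)=\sum f_n\tau^n$, so that $f^*=\bar f$ on $\T$, and
\begin{equation}\label{eq:Delta}
 \Delta_f(w,\tau)=\frac{f(w)-f(\tau)}{w-\tau}
 =-\sum_{n\ge1}f_n\sum_{k=1}^nw^{-k}\tau^{k-n-1}.
\end{equation}
Then $\|\Delta_f\|\le\|f\|_X$. Likewise $f$, $f^*$ and their first derivatives,
as functions of either variable, define bounded linear maps $X\to\cA$.

The analytic implicit function theorem \cite[Section~4.5]{BT03} will be used in
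this form. Let $Z,Z'$ be real Banach spaces and let $F$ be analytic near
$(0,x_0)\in\R\times Z$, with values in $Z'$. Suppose that $F(0,x_0)=0$ and that
$D_xF(0,x_0)$ is an isomorphism. Then there is an analytic curve $x(s)$,
defined for small $|s|$, with $x(0)=x_0$ and $F(s,x(s))=0$.

\subsection{The Cauchy transform in a conformal chart}

Let $\|f\|_X<1$ and put $\phi_f(w)=w+f(w)$, which is holomorphic for $|w|>1/2$.
For $|w|,|\tau|\ge1$ we have $|f|<1/2$, $|\Delta_f|<1/2$ and
\begin{equation}\label{eq:factor}
 \phi_f(w)-\phi_f(\tau)=(w-\tau)\bigl(1+\Delta_f(w,\tau)\bigr).
\end{equation}
Thus $\phi_f$ is injective on $|w|\ge1$, with nonzero derivative. It therefore
maps $|w|>1$ onto the exterior of an analytic Jordan domain $E_f$, and
parametrizes $\pa E_f$ positively. This domain is symmetric about the real
axis, contains $|z|\le1/2$, and is contained in $|z|<3/2$. It is
$D_N$-invariant if $f\in X_N$.

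Put $k_f(\tau)=\overline{\phi_f(\tau)}\,\phi_f'(\tau)\in\cA$, so that
$k_0=1/\tau$. Green's formula gives
\begin{equation}\label{eq:area}
 |E_f|=\pi\av{k_f}=\pi\Bigl(1-\sum_{n\ge1}nf_n^2\Bigr),
\end{equation}
and the Cauchy--Pompeiu formula for the function $\bar z$ gives
\begin{equation}\label{eq:pompeiu}
 \cC_{E_f}(z)=\bar z\,\one_{E_f}(z)+\av{\frac{k_f(\tau)}{z-\phi_f(\tau)}},
 \qquad z\notin\pa E_f .
\end{equation}

\begin{lemma}\label{lem:self}
For $\|f\|_X<1$ and $w\in\T$,
\begin{equation}\label{eq:self}
 \cC_{E_f}(\phi_f(w))=\bar w+B(f)(w),\qquad
 B(f):=\av{(f^*)'(\tau)\log(1+\Delta_f)} .
\end{equation}
The map $B$ is analytic from the open unit ball of $X$ to $\cA$, its values
have real coefficients, and $\|B(f)\|=O(\|f\|_X^2)$ as $f\to0$.
\end{lemma}

\begin{proof}
Fix $|w|>1$. The function $\Lambda(\tau)=\log(1+\Delta_f(w,\tau))$ is
holomorphic near $|\tau|\ge1$ and vanishes at infinity. Take the logarithmic
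derivative of \eqref{eq:factor} in $\tau$ and insert it in \eqref{eq:pompeiu}:
\[
 \cC_{E_f}(\phi_f(w))
 =\av{\Bigl(\frac1\tau+f^*(\tau)\Bigr)
      \Bigl(\frac1{w-\tau}-\Lambda'(\tau)\Bigr)} .
\]
Since $f^*$ is holomorphic near $\overline\D$, the two terms containing
$1/(w-\tau)$ contribute $1/w$ in total. Next, $\av{\Lambda'/\tau}=0$, because
$\Lambda'/\tau=O(\tau^{-3})$ at infinity. Finally,
$-\av{f^*\Lambda'}=\av{(f^*)'\Lambda}$ by integration by parts. Letting
$|w|\downarrow1$ proves \eqref{eq:self}. The remaining assertions follow from
$\|\Delta_f\|\le\|f\|_X$ and the series of the logarithm.
\end{proof}

\section{The co-rotating template}\label{sec:template}

For $\rho\in\R$ and $h\in X$, both small, write
\begin{equation}\label{eq:V}
 \chi=\phi_{\rho h},\qquad p=\ell+\rho\chi,\qquad
 V(z,a)=\av{\frac{k_{\rho h}(\tau)}{z-a\,p(\tau)}} .
\end{equation}
Unless $\tau$ is displayed, charts are evaluated at $w$. For $\rho>0$ let
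\[
 P_j(\rho,h)=\zeta^{j-1}(\ell+\rho E_{\rho h}),\qquad
 P(\rho,h)=\bigcup_{j=1}^NP_j(\rho,h).
\]
The set $P(\rho,h)$ is $D_N$-invariant. We always assume
$2\rho<\ell\sin(\pi/(2N))$. Then
\begin{equation}\label{eq:sector}
 \overline{P_1(\rho,h)}\subset\{z\ne0:\ |\arg z|<\pi/(2N)\},
\end{equation}
so the $N$ components have disjoint closures. By \eqref{eq:scaling} and
\eqref{eq:pompeiu},
\begin{equation}\label{eq:far}
 \cC_{aP_1(\rho,h)}(z)=|a|^2\rho^2V(z,a),
 \qquad a\ne0,\quad z\notin a\overline{P_1(\rho,h)} .
\end{equation}
Together with Lemma~\ref{lem:self}, this gives
\[
 \cC_{P(\rho,h)}(p)=\rho\bar w+\rho B(\rho h)
 +\rho^2\sum_{j=1}^{N-1}V(p,\zeta^j)\qquad\text{on }\T .
\]
Write the angular velocity as $\mu\rho^2/2$. Since $\Ima\chi'=\rho\Ima h'$, we
obtain
\begin{equation}\label{eq:seed}
 \Ima\bigl[\bigl(\mu\rho^2\bar p-\cC_{P(\rho,h)}(p)\bigr)w\chi'\bigr]
 =\rho^2\,\cG(\rho,\mu,h),
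\end{equation}
where
\[
 \cG(\rho,\mu,h):=\Ima\Bigl[\Bigl(\mu\bar p-\frac{B(\rho h)}\rho
 -\sum_{j=1}^{N-1}V(p,\zeta^j)\Bigr)w\chi'-h'\Bigr].
\]

\begin{proposition}\label{prop:template}
Let $\mu_0=(N-1)/(2\ell^2)$. The map $\cG$ is analytic near
$(0,\mu_0,0)\in\R\times\R\times X$, with values in $Y$. There is an analytic
curve $(\mu_\rho,h_\rho)$, equal to $(\mu_0,0)$ at $\rho=0$, such that for
small $|\rho|$ we have $\cG(\rho,\mu_\rho,h_\rho)=0$ and
\[
 A_\rho:=D_{(\mu,h)}\cG(\rho,\mu_\rho,h_\rho):\R\times X\to Y
\]
is an isomorphism.
\end{proposition}

\begin{proof}
The term $B(\rho h)/\rho=\av{(h^*)'(\tau)\log(1+\rho\Delta_h)}$ is analytic and
vanishes at $\rho=0$. At $\rho=0$ the denominator $p(w)-\zeta^jp(\tau)$ in
$V(p,\zeta^j)$ is the nonzero constant $\ell(1-\zeta^j)$. Hence $\cG$ is
analytic with values in $\cA$. Conjugating all coefficients exchanges
$V(p,\zeta^j)$ and $V(p,\zeta^{-j})$. So the sum over $j$ has real
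coefficients, as do the other terms, and $\cG$ takes values in $Y$.

Pairing $j$ with $N-j$ gives $\sum_{j=1}^{N-1}(1-\zeta^j)^{-1}=(N-1)/2$.
Therefore, for $h=\sum c_nw^{-n}$,
\[
 \cG(0,\mu,h)=\ell(\mu-\mu_0)\sin\theta+\sum_{n\ge1}nc_n\sin((n+1)\theta).
\]
The last series has norm $2\|h\|_X$, and it ranges over all elements of $Y$
with no $\sin\theta$ term. So $\cG(0,\cdot)$ is an affine isomorphism vanishing
at $(\mu_0,0)$, and the implicit function theorem gives the curve. Since
isomorphisms form an open set, $A_\rho$ is invertible for small $|\rho|$.
\end{proof}

For small $\rho>0$, \eqref{eq:seed} and rotational symmetry show that
$P(\rho,h_\rho)$ satisfies \eqref{eq:criterion} with angular velocity
$\delta_\rho=\mu_\rho\rho^2/2$. This function of $\rho$ is continuous, positive
and tends to zero with $\rho$. It therefore takes irrational values at
arbitrarily small $\rho$. In particular we may fix an arbitrarily small
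$\rho_*>0$ such that $\delta:=\delta_{\rho_*}$ satisfies
\begin{equation}\label{eq:nonres}
 0<\delta<\frac1{2N},\qquad 2m\delta\ne1\quad\text{for }m=N,2N,\dots .
\end{equation}
From now on $\rho=\rho_*$ and $P=P(\rho,h_\rho)$.

\section{The coupled problem}\label{sec:coupled}

The unknown is $x=(f,\mu,h)\in X_N\times\R\times X$, close to
$x_*=(0,\mu_\rho,h_\rho)$. For small $\eta>0$ consider
\begin{equation}\label{eq:ansatz}
 D=E_f\setminus\eta\overline{P(\rho,h)},\qquad \Om=\frac{1-\mu\rho^2}2 .
\end{equation}
The removed set lies in $|z|<1/2$, hence in $E_f$, and
$\cC_D=\cC_{E_f}-\cC_{\eta P(\rho,h)}$.

On the outer boundary take $\gamma=\phi_f$. By Lemma~\ref{lem:self} and
\eqref{eq:far}, the left side of \eqref{eq:criterion} is
\[
 \cF_{\rm o}(\eta,x):=\Ima\Bigl[\Bigl(\bar w+B(f)-(1-\mu\rho^2)\overline{\phi_f}
 -\eta^2\rho^2\sum_{j=0}^{N-1}V(\phi_f,\eta\zeta^j)\Bigr)w\phi_f'\Bigr].
\]

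For the holes, note that $\zeta E_f=E_f$ and \eqref{eq:scaling} force
$\cC_{E_f}(0)=0$. Subtracting from \eqref{eq:pompeiu} its value at the origin,
we get, for $z\in E_f$,
\begin{equation}\label{eq:I}
 \cC_{E_f}(z)=\bar z+zI_f(z),\qquad
 I_f(z):=\av{\frac{k_f(\tau)}{\phi_f(\tau)\,(z-\phi_f(\tau))}} .
\end{equation}
Here $I_0(z)=\av{\tau^{-2}(z-\tau)^{-1}}=0$ for $|z|<1$. On the first hole take
$\gamma=\eta p$. By \eqref{eq:I} and \eqref{eq:scaling},
\[
 \cC_D(\gamma)-2\Om\bar\gamma
 =\eta\bigl(\mu\rho^2\bar p-\cC_{P(\rho,h)}(p)+p\,I_f(\eta p)\bigr).
\]
For $f=0$ this is the complement identity of \cite{XZ26}. In view of
\eqref{eq:seed}, the left side of \eqref{eq:criterion} is $\eta^2\rho$ times
\[
 \cF_{\rm i}(\eta,x):=\rho^2\,\cG(\rho,\mu,h)
 +\Ima\bigl[p\,I_f(\eta p)\,w\chi'\bigr].
\]
The conditions on the other holes follow by rotation. Thus \eqref{eq:ansatz}
defines a $V$-state whenever $\cF=(\cF_{\rm o},\cF_{\rm i})$ vanishes. The
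formulas for $\cF$ also make sense for small $\eta\le0$.

\begin{proposition}\label{prop:branch}
The map $\cF$ is analytic near $(0,x_*)$, with values in $Y_N\times Y$. It
vanishes at $(0,x_*)$, and $D_x\cF(0,x_*)$ is an isomorphism. Consequently
there is an analytic curve $x(\eta)=(f(\eta),\mu(\eta),h(\eta))$ with
$x(0)=x_*$ and $\cF(\eta,x(\eta))=0$ for small $|\eta|$.
\end{proposition}

\begin{proof}
The only new denominators are
\[
 \phi_f(w)-\eta\zeta^jp(\tau)\qquad\text{and}\qquad
 \phi_f(\tau)\bigl(\eta p(w)-\phi_f(\tau)\bigr).
\]
At $(0,x_*)$ they equal $w$ and $-\tau^2$, which are invertible in $\cA$. So
$\cF$ is analytic. Both components lie in $Y$, by the pairing of $\zeta^j$ with
$\zeta^{-j}$ used before. Under $w\mapsto\zeta w$, the factor $w\phi_f'$ in
$\cF_{\rm o}$ is multiplied by $\zeta$. The other factor is multiplied by
$\zeta^{-1}$, by \eqref{eq:self}, \eqref{eq:scaling} and the identity
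$V(\zeta z,\zeta a)=\zeta^{-1}V(z,a)$. Hence $\cF_{\rm o}$ takes values in
$Y_N$.

For all $(\mu,h)$ near $(\mu_\rho,h_\rho)$ we have
\[
 \cF_{\rm o}(0,0,\mu,h)=\Ima(\mu\rho^2)=0,\qquad
 \cF_{\rm i}(0,0,\mu,h)=\rho^2\cG(\rho,\mu,h).
\]
So $\cF(0,x_*)=0$, and in the variables $f$ and $(\mu,h)$,
\[
 D_x\cF(0,x_*)=\begin{pmatrix}L&0\\ *&\rho^2A_\rho\end{pmatrix},
 \qquad L:=D_f\cF_{\rm o}(0,x_*).
\]
It remains to invert $L$. Since $\mu_\rho\rho^2=2\delta$,
\[
 \cF_{\rm o}(0,f,\mu_\rho,h_\rho)
 =\Ima\bigl[\bigl(2\delta-(1-2\delta)w\bar f+wB(f)\bigr)(1+f')\bigr].
\]
As $B$ vanishes to second order, $Lf=\Ima[2\delta f'-(1-2\delta)w\bar f\,]$.
That is,
\begin{equation}\label{eq:L}
 L\,w^{1-m}=(2m\delta-1)\sin(m\theta),\qquad m=N,2N,\dots .
\end{equation}
So $L$ is a diagonal operator between the weighted $\ell^1$ spaces $X_N$ and
$Y_N$. It multiplies the norm of the $m$-th mode by $2|2m\delta-1|/(m-1)$. By
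\eqref{eq:nonres} these factors are nonzero and tend to $4\delta>0$. Hence $L$
is an isomorphism, and the implicit function theorem applies.
\end{proof}

\section{Geometry and asymptotics}\label{sec:geometry}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions about $P$ and $\delta$ were proved in
Section~\ref{sec:template}. Proposition~\ref{prop:branch} provides $V$-states
of the form \eqref{eq:ansatz}, and we dilate them to normalize the outer area.
By \eqref{eq:area}, $s(\eta)=(|E_{f(\eta)}|/\pi)^{1/2}$ is analytic, with
$s(0)=1$. So $\eps=\eta/s(\eta)$ is an increasing analytic change of parameter
near $0$, with analytic inverse. Set
\begin{gather*}
 G_\eps=s(\eta)^{-1}E_{f(\eta)},\qquad
 H_{j,\eps}=\eps P_j(\rho,h(\eta)),\\
 q_\eps=h(\eta)-h_\rho,\qquad
 \Om_\eps=\tfrac12\bigl(1-\mu(\eta)\rho^2\bigr).
\end{gather*}
Then $|G_\eps|=\pi$, and $D_\eps$ is the dilation of \eqref{eq:ansatz} by
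$1/s(\eta)$. Since $\Om_\eps\to\frac12-\delta\in(0,\frac12)$, this proves (i),
(iii) and (iv) for small $\eps>0$.

A Jordan domain remains connected after the removal of finitely many disjoint
closed Jordan domains contained in it. The complement of $D_\eps$ is the
disjoint union of the closed connected sets $\C\setminus G_\eps$ and
$\overline{H_{j,\eps}}$, and only the first is unbounded. This proves (ii).

In (v), only the claim about $R_\eps$ remains. Write
\[
 \log\bigl(\phi_{f(\eta)}(e^{\ii\theta})/e^{\ii\theta}\bigr)
 =a(\eps,\theta)+\ii b(\eps,\theta).
\]
The real functions $a,b$ are jointly analytic, $2\pi$-periodic in $\theta$, and
zero at $\eps=0$. For small $|\eps|$, the map
$\theta\mapsto\theta+b(\eps,\theta)$ is thus a diffeomorphism of the circle
with jointly analytic inverse. The required profile is defined by
\begin{equation}\label{eq:polar}
 R_\eps\bigl(\theta+b(\eps,\theta)\bigr)=e^{a(\eps,\theta)}/s(\eta).
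\end{equation}
This completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:asym}]
By symmetry, $M_n$ is real and vanishes unless $N$ divides $n$. By
\eqref{eq:sector}, $\Rea z^N>0$ on $P$. So $M_N>0$, and $a_N>0$ by
\eqref{eq:nonres}.

\medskip
\noindent\emph{Step 1. The outer boundary.}
On $\T$ we have
$w\,\cC_{\eta P}(w)=\pi^{-1}\sum_{n\ge0}\eta^{n+2}M_nw^{-n}$. Since $P$ is
bounded, this series converges in $\cA$ for small $\eta$. Hence
\[
 \cF_{\rm o}(\eta,x_*)=-\Ima[w\,\cC_{\eta P}(w)]
 =\frac{M_N}\pi\eta^{N+2}\sin(N\theta)+O(\eta^{2N+2}),
\]
while $\cF_{\rm i}(\eta,x_*)=0$. In the identity
\[
 0=\cF(\eta,x_*)+\Bigl(\int_0^1
 D_x\cF\bigl(\eta,x_*+\sigma(x(\eta)-x_*)\bigr)\dd\sigma\Bigr)(x(\eta)-x_*),
\]
the integral tends to the isomorphism $D_x\cF(0,x_*)$. So
$x(\eta)-x_*=O(\eta^{N+2})$. The parameter $\eta$ enters $\cF_{\rm o}$ only
through a term with prefactor $\eta^2$. The first row of the integral is
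therefore $(L,0)+O(\eta^2)$, and
$Lf(\eta)=-\cF_{\rm o}(\eta,x_*)+O(\eta^{N+4})$. By \eqref{eq:L} and
$2N+2\ge N+4$,
\[
 f(\eta)=a_N\eta^{N+2}w^{1-N}+O(\eta^{N+4}).
\]
Now \eqref{eq:area} gives $s(\eta)=1+O(\eta^{2N+4})$. Consequently
$a=a_N\eps^{N+2}\cos(N\theta)+O(\eps^{N+4})$ and $b=O(\eps^{N+2})$, and
\eqref{eq:polar} yields the expansion of $R_\eps$. It holds in every $C^k$ by
joint analyticity.

\medskip
\noindent\emph{Step 2. The holes and the angular velocity.}
By \eqref{eq:scaling} and \eqref{eq:I}, $I_f(\zeta z)=\zeta^{-2}I_f(z)$. So the
Taylor series of $I_f$ has no terms of degree less than $N-2$. The analytic map
$(\eta,f,h)\mapsto I_f(\eta p)\in\cA$ is thus divisible by $\eta^{N-2}$, and it
vanishes for $f=0$. Along the branch it is therefore
$O(\eta^{N-2}\|f(\eta)\|_X)=O(\eta^{2N})$. The equation $\cF_{\rm i}=0$ gives
$\cG(\rho,\mu(\eta),h(\eta))=O(\eta^{2N})$. As $A_\rho$ is invertible,
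\[
 (\mu(\eta),h(\eta))-(\mu_\rho,h_\rho)=O(\eta^{2N}).
\]
The expansions of $q_\eps$ and $\Om_\eps$ follow from their analyticity in
$\eps$.

\medskip
\noindent\emph{Step 3. The symmetric difference.}
The holes lie in $G_\eps\cap\D$, so
\[
 |D_\eps\mathbin\triangle\D|
 =\eps^2|P(\rho,h(\eta))|+\frac12\int_0^{2\pi}|R_\eps^2-1|\dd\theta .
\]
The first term is $\eps^2|P|+O(\eps^{2N+2})$ by \eqref{eq:area} and Step~2. The
second is $4a_N\eps^{N+2}+O(\eps^{N+4})$ by Step~1.
\end{proof}

\end{document}
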